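# Cosets, characters and module categories for admissible-level $\mathfrak{osp}(1|2n)$ minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple affine vertex operator superalgebra of $\mathfrak{osp}(1|2n)$, for every rank and every non-zero admissible level. Our module category contains the irreducible relaxed highest-weight modules, their spectral flows and all finite-length extensions of these, including the logarithmic ones. We prove that it is equivalent to a direct sum of explicitly many copies of one category of modules for the simple affine vertex operator algebra of $\mathfrak{sp}_{2n}$. This classifies the irreducibles and determines their branching rules and, for weight modules, their characters. No tensor structure is assumed on these categories. It is replaced by an affine version of Casselman's submodule theorem.

## 1 Introduction

Admissible-level Wess–Zumino–Witten models are a basic source of logarithmic conformal field theories. Their highest-weight modules form a finite semisimple category. A consistent theory also needs relaxed highest-weight modules, spectral flows, and extensions on which $L_0$ is not diagonalisable. This larger category is understood in few cases.

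For $\mathfrak{osp}(1|2)$, Creutzig, Kanade, Liu and Ridout [CKLR] constructed the irreducible relaxed highest-weight modules by inducing from an $\mathfrak{sl}_2$ and a Virasoro minimal model. They recovered the classification of [W] and the characters of [KR1], derived fusion rules and conjectured the projective covers. Their method assumed a vertex tensor category of $\mathfrak{sl}_2$ weight modules. That category has since been described [ACK], shown to be tensor [C1] and rigid [CMY1, NORW], and identified with a quantum group category [CL]. The rank-one picture therefore now has rigorous foundations.

Much less is known for $\mathfrak{osp}(1|2n)$ with $n>1$. Gorelik and Serganova treated category $\mathscr O$ [GS], and Creutzig, Genra and Linshaw determined the coset and the ordinary modules [CGL]. The recent work [CMY2] concerns ordinary modules at irrational levels. We know of no results on the relaxed or logarithmic modules at general admissible levels. Here we reduce their study, in every rank, to that of the even subalgebra.

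### 1.1 Inverting a coset without fusion

The minimal model $\mathsf B=L_k(\mathfrak{osp}(1|2n))$ extends $\mathsf V\otimes\mathsf W$, where $\mathsf V=L_k(\mathfrak{sp}_{2n})$ and $\mathsf W$ is a rational principal W-algebra. Induction as in [CKLR] requires a tensor category containing the $\mathsf V$-modules to be induced. For $n>1$, no such category is known in the required generality.

We instead restrict $\mathsf B$-modules to $\mathsf W$ and take multiplicity spaces. The main difficulty is to show that every expected $\mathsf V$-module arises in this way. We prove that, after twisting by a generic loop group element, such a module embeds in a sum of *completed* highest-weight modules. This holds even when it is logarithmic and its conformal weights are unbounded below. The required $\mathsf B$-module is then found inside a sum of completed highest-weight $\mathsf B$-modules.

The use of a generic Borel subalgebra is due to Beilinson and Bernstein [BB2] in finite dimensions, and affine Jacquet functors were introduced by Yakimov [Y]. The additional point here is exactness across composition factors with different spectral flows.

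### 1.2 Outline and results

Section 2 defines finite sets $I$ and $J$ that label the irreducible $\mathsf W$-modules $\mathcal W_{\lambda,\mu}$. It also defines the category $\mathscr R(\mathsf B)$, which includes both the Neveu–Schwarz and Ramond sectors, and the *type* $\lambda\in I$ of an irreducible $\mathsf V$-module. The type is a condition on the infinitesimal character of the ground states. We write $\mathscr R_0(\mathsf V)$ for the category of finite-length $\mathsf V$-modules whose composition factors have type $0$.

**Theorem 1.** *Let $n\ge1$ and let $k\neq0$ be admissible for $\mathfrak{osp}(1|2n)$.*

1. *$\mathscr R(\mathsf B)$ is a direct sum of $|J|$ subcategories $\mathscr R_{\mu,\varepsilon}$, indexed by $J\times\mathbb Z_2$ modulo a free involution.*
2. *Each functor*
$$F_{\mu,\varepsilon}\colon\mathscr R_{\mu,\varepsilon}\to\mathscr R_0(\mathsf V),\qquad M\mapsto\operatorname{Hom}_{\mathsf W}(\mathcal W_{0,\mu},M_\varepsilon),$$
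*is an equivalence. Here $M_\varepsilon$ is the subspace of parity $\varepsilon$.*
3. *Every irreducible $M\in\mathscr R_{\mu,\varepsilon}$ restricts to $\mathsf V\otimes\mathsf W$ as $\bigoplus_{\lambda\in I}N_\lambda\otimes\mathcal W_{\lambda,\mu}$, with each $N_\lambda$ irreducible of type $\lambda$.*

Section 3 constructs the $\mathsf B$-modules. Section 4 proves that there are no others and finishes the proof of Theorem 1. Section 5 deduces the classification and the characters, and confirms the projective covers conjectured in [CKLR] for $n=1$. The embedding theorem is proved in Appendix A.

Our equivalence is one of abelian categories. We make no claim about fusion for $n>1$, and we do not determine the projectives of $\mathscr R_0(\mathsf V)$ in higher rank.

## 2 Background

### 2.1 Conventions

Let $\mathfrak g=\mathfrak{osp}(1|2n)$, let $\mathfrak s=\mathfrak{sp}_{2n}$ be its even part and let $G=\mathrm{Sp}_{2n}(\mathbb C)$. We identify the Cartan subalgebra $\mathfrak h$ and its dual with $\mathbb C^n$, so that the roots of $\mathfrak s$ are $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$. The Weyl vector is $\rho=(n,\dots,1)$ and the coweight lattice is $P^\vee=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$.

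The admissible levels are [GS, CGL]
$$k+n+1=\frac uv,\qquad \gcd\{u,v\}=1,\qquad p:=2u-v\ge\begin{cases}2n+1,&v\text{ odd},\\4n-2,&v\text{ even},\end{cases}$$
with $u$ and $v$ positive integers. We exclude the trivial level $k=0$.

Let $I\subset\mathbb Z^n$ and $J\subset P^\vee$ consist of the weakly decreasing non-negative sequences satisfying the following bounds, where $\lambda_2=\mu_2=0$ if $n=1$.

| | $v$ odd | $v$ even |
|---|---|---|
| $\lambda\in I$ | $\lambda_1\le u-n-1$ | $\lambda_1+\lambda_2\le u-2n$ |
| $\mu\in J$ | $\mu_1\le \frac p2-n$ | $\mu_1+\mu_2\le \frac p2-2n+1$ |

Both sets carry an involution $\tau$. If $b$ is the right-hand side of the relevant bound, then
$$\tau\lambda=(b-\lambda_n,\dots,b-\lambda_1)\quad(v\text{ odd}),\qquad \tau\lambda=(b-\lambda_1,\lambda_2,\dots,\lambda_n)\quad(v\text{ even}),$$
and likewise for $\mu$. For $\lambda\in I$, put $|\lambda|=\sum_i\lambda_i \bmod 2$, so that $|\tau\lambda|=|\lambda|+|\tau0|$. We shall use the following dichotomy:
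$$v\text{ odd: }\tau\text{ exchanges the integral and half-integral elements of }J;\qquad v\text{ even: }|\tau0|=1.\tag{2.1}$$

Modules are weak modules, so no grading or finiteness is assumed unless stated.

#### 2.1.1 $\mathfrak{sp}_{2n}$ minimal models

Let $\mathsf V=L_k(\mathfrak s)$. Write $\hat{\mathfrak n}^\pm$ for the positive and negative parts of $\hat{\mathfrak s}$, and $L(\nu)$ for the irreducible level-$k$ module of highest weight $\nu\in\mathfrak h^*$. The extended affine Weyl group $\widetilde W=W\ltimes P^\vee$ acts by
$$(t_\beta w)\cdot\nu=w(\nu+\rho)-\rho+\tfrac{2u}{v}\beta .$$
Taking $\beta=\frac v2(1,\dots,1)$ for $v$ odd and $\beta=\frac v2(1,0,\dots,0)$ for $v$ even shows that $\tau\lambda\in\widetilde W\cdot\lambda$.

All $\lambda\in I$ have the same integral real roots. Let $\widetilde W^+$ be the set of $y\in\widetilde W$ that send the positive ones to positive roots, and put $\mathrm{Adm}=\widetilde W^+\cdot I$. This set is finite. Its elements are *regular dominant*: regarded as level-$k$ weights, they satisfy $\langle\nu+\hat\rho,\alpha^\vee\rangle\notin\mathbb Z_{\le0}$ for every positive real root $\alpha$. The sign of this pairing detects whether an integral root is positive, so
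$$\mathrm{Adm}\cap\widetilde W\cdot0=\widetilde W^+\cdot0.\tag{2.2}$$

**Theorem 2** ([A1, AvE2]). *$L(\nu)$ is a $\mathsf V$-module if and only if $\nu\in\mathrm{Adm}$. A $\mathsf V$-module generated by vectors annihilated by $\hat{\mathfrak n}^+$ is a direct sum of such modules.*

For weight vectors this is the main theorem of [A1]. By [AvE2], the Zhu algebra of $\mathsf V$ is a finite product of primitive quotients of $U(\mathfrak s)$, and their infinitesimal characters are regular. The Harish-Chandra homomorphism then shows that $\mathfrak h$ always acts semisimply on the $\hat{\mathfrak n}^+$-invariants.

#### 2.1.2 W-algebra minimal models

Let $\mathsf W$ be the simple principal W-algebra of $\mathfrak s$ at level $-n-1+u/p$. It is rational and $C_2$-cofinite [A2], so every weak module is completely reducible [ABD].

Its irreducibles are the $\mathcal W_{\lambda,\mu}$ with $(\lambda,\mu)\in I\times J$, subject only to $\mathcal W_{\lambda,\mu}\simeq\mathcal W_{\tau\lambda,\tau\mu}$ [A2, AvE1]. They are self-dual because $-1\in W$. We need two properties of their fusion rules [C2, CGL]:
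$$\mathcal W_{\lambda,0}\times\mathcal W_{0,\mu}\simeq\mathcal W_{\lambda,\mu},\qquad \mathcal W_{\lambda',0}\times\mathcal W_{\lambda,\mu}\text{ is a sum of }\mathcal W_{\lambda'',\mu}\text{ with }|\lambda''|=|\lambda|+|\lambda'|.\tag{2.3}$$

#### 2.1.3 $\mathfrak{osp}(1|2n)$ minimal models

Let $\mathsf B=L_k(\mathfrak g)$. By a $\mathsf B$-module we mean the direct sum of a Neveu–Schwarz module and a Ramond module, both $\mathbb Z_2$-graded. Morphisms preserve sector and parity, and $\Pi$ denotes parity reversal.

### 2.2 The coset construction

A module is *ordinary* if $L_0$ is diagonalisable with finite-dimensional eigenspaces and spectrum bounded below. The following is our only input on $\mathsf B$.

**Theorem 3** ([CGL]; see [CKLR] for $n=1$). *$\mathsf B$ is a conformal extension of $\mathsf V\otimes\mathsf W$. For each $\mu\in J$, there is an irreducible ordinary $\mathsf B$-module*
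$$\mathcal A_\mu\simeq\bigoplus_{\lambda\in I}L(\lambda)\otimes\mathcal W_{\lambda,\mu},$$
*whose $\lambda$-th summand has parity $|\lambda|$, and $\mathcal A_0=\mathsf B$. It is Neveu–Schwarz if $\mu$ is integral and Ramond otherwise. Every ordinary $\mathsf B$-module is a direct sum of copies of the $\mathcal A_\mu$ and $\Pi\mathcal A_\mu$.*

### 2.3 Module categories

For $\xi\in\mathbb Q^n\subset\mathfrak h$, put $D_\xi=L_0-\xi_0$. If $a$ has $\mathfrak h$-weight $\alpha$, then the mode $a_j$ lowers $D_\xi$ by its *$\xi$-degree* $j+\alpha(\xi)$. The sign of this degree gives a decomposition
$$\hat{\mathfrak s}=\mathfrak u^-_\xi\oplus\mathfrak l_\xi\oplus\mathfrak u_\xi^+,$$
in which $\mathfrak l_\xi$ is finite-dimensional and reductive.

We call a $\mathsf V$- or $\mathsf B$-module *$\xi$-positive* if it is finitely generated and $D_\xi$ is diagonalisable with real parts bounded below. By the Poincaré–Birkhoff–Witt (PBW) theorem, each $D_\xi$-eigenspace is then finitely generated over $\mathfrak l_\xi$. An irreducible $\xi$-positive $\mathsf V$-module is determined by its lowest eigenspace $T$, which is an irreducible $\mathfrak l_\xi$-module. We denote it by $L_\xi(T)$.

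Let $\mathscr R(\mathsf B)$ be the category of finite-length $\mathsf B$-modules each of whose composition factors is $\xi$-positive for some $\xi$, which may depend on the factor. Define $\mathscr R(\mathsf V)$ likewise.

The case $\xi=0$ covers the irreducible relaxed highest-weight modules, with finite or infinite multiplicities, as well as irreducibles whose ground states form a Whittaker module. The case $\xi\in P^\vee$ covers their spectral flows. Moreover, $\mathscr R(\mathsf V)$ contains every finite-length weight module with finite-dimensional weight spaces [FT, ACK].

We call $\xi$ *standard* if $0\le\alpha(\xi)\le1$ for all positive roots $\alpha$ of $\mathfrak s$. In this case,
$$\hat{\mathfrak n}^-=\mathfrak m_\xi\oplus\mathfrak u^-_\xi,\qquad \mathfrak m_\xi=\hat{\mathfrak n}^-\cap\mathfrak l_\xi .$$
Twisting a module by a representative of a suitable affine Weyl group element makes $\xi$ standard. An irreducible $\mathsf V$-module has *type* $\lambda\in I$ if some such twist is $L_\xi(T)$, where $T$ has the infinitesimal character of a highest-weight $\mathfrak l_\xi$-module with highest weight in $\widetilde W\cdot\lambda$. For $n=1$, type $0$ means that the first Kac label $r$ of [CKLR] is $1$ or $u-1$.

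### 2.4 Twists, duals and coinvariants

Let $e$ be a real root vector of $\hat{\mathfrak s}$. By the commutator formula, $\operatorname{ad}e$ shifts the $\mathfrak h$-weight of a field of $\mathsf B$ by a fixed root without increasing its conformal weight. It is therefore nilpotent on each field. It also annihilates the fields of $\mathsf W$. We obtain three exact operations on $\mathsf V$-modules and $\mathsf B$-modules.

- The twist $M^g$, on which $a$ acts as $\operatorname{Ad}_g(a)$, for $g\in G[t^{\pm1}]$. This group is generated by real root subgroups, and $(M^g)^h=M^{gh}$.
- Spectral flow by $P^\vee$, which may exchange the sectors.
- Mathieu's twisted localisation $e^cM[e^{-1}]$, for $c\in\mathbb C$ [Ma, KR2], on which a mode $a$ acts by
$$a\,e^cm=\sum_{i\ge0}\binom ci e^{c-i}(-\operatorname{ad}e)^i(a)\,m.$$
The Jacobi identity holds because each of its components, applied to $e^cm$, is polynomial in $c$ and holds for large integers $c$.

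If $X$ is a $\mathsf W$-module, each operation acts on $N\otimes X$ through the first factor only.

We let $\hat{\mathfrak g}$ act on the full dual $M^*$ by the contragredient action twisted by the Chevalley involution, which comes from $G$. Thus $\mathfrak h$ and $L_0$ act by their transposes, and $\hat{\mathfrak n}^\pm$ acts by the transposes of $\hat{\mathfrak n}^\mp$. A vector is *smooth* if all current modes of sufficiently large index annihilate it. On the smooth part $M^\vee\subset M^*$, the fields are given by the usual contragredient formula [Li], so $M^\vee$ is a $\mathsf B$-module in the same sector. The same applies to $\mathsf V$.

For standard $\xi$, let $B_\xi\subset G[t^{\pm1}]$ be generated by the maximal torus and the positive root subgroups of $\mathfrak l_\xi$. The conjugates of $\mathfrak m_\xi$ under $B_\xi$ form the open cell of the flag variety of $\mathfrak l_\xi$. Below, "generic" means lying in a dense open subset of $B_\xi$.

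**Theorem 4** ([BB1, BB2, CO]; see [Mi, Ch. 3]). *Let $T$ be a finitely generated $\mathfrak l_\xi$-module of level $k$.*

1. *If $T\ne0$, then $H_0(\mathfrak m_\xi,T^l)\neq0$ for generic $l$.*
2. *Suppose that the centre of $U(\mathfrak l_\xi)$ acts locally finitely on $T$. Then each $H_i(\mathfrak m_\xi,T^l)$ is annihilated by an ideal of finite codimension in $U(\mathfrak h)$. For generic $l$, no $\nu\in\mathrm{Adm}$ is a generalised weight of $H_1(\mathfrak m_\xi,T^l)$.*

For the last assertion, we may assume that $T$ has the infinitesimal character of $\nu$. As $\nu$ is regular dominant, Beilinson–Bernstein localisation at $\nu$ is exact. The $\nu$-part of $H_1$ is then the first derived fibre of a coherent twisted $\mathcal D$-module, and this vanishes generically by generic freeness.

## 3 Inverting the coset

### 3.1 Multiplicity spaces

Every $\mathsf B$-module decomposes as
$$M=\bigoplus_{X,\varepsilon}\operatorname{Hom}_{\mathsf W}(X,M_\varepsilon)\otimes X,$$
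where $X$ runs over the irreducible $\mathsf W$-modules. We call $(X,\varepsilon)$ the *label* of the corresponding component. Put
$$\Sigma_{\mu,\varepsilon}=\{(\mathcal W_{\lambda,\mu},\varepsilon+|\lambda|):\lambda\in I\}.$$
By (2.1), the involution $(\mu,\varepsilon)\mapsto(\tau\mu,\varepsilon+|\tau0|)$ has no fixed points. Hence the $|I|$ labels listed in $\Sigma_{\mu,\varepsilon}$ are distinct, and these sets partition the labels into $|J|$ classes. Parity is essential here, because $\tau$ can fix $\mu$ when $v$ is even.

From now on, fix $(\mu,\varepsilon)$, write $F=F_{\mu,\varepsilon}$ and let $x$ be the highest-weight vector of $\mathcal W_{0,\mu}$. The functor $F$ is defined and exact on all $\mathsf B$-modules. The following lemma adapts a familiar Schur–Weyl argument for cosets, compare [CKLiR].

**Lemma 5.** *Let $M$ be any $\mathsf B$-module.*

1. *The components with labels in $\Sigma_{\mu,\varepsilon}$ form a submodule.*
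2. *If $S\subset F(M)$ is a $\mathsf V$-submodule and $M'$ is generated by $S\otimes\mathcal W_{0,\mu}$, then $F(M')=S$.*

*Proof.* Fix $a\in L(\lambda')$. Compose $b\mapsto Y(a\otimes b,z)$, for $b\in\mathcal W_{\lambda',0}$, with $\mathsf W$-homomorphisms $X\to M$ and $M\to X'$. The result satisfies the Jacobi identity for intertwining operators.

Split this map into homogeneous parts, according to the difference between the power of $z$ and the change in conformal weight. Each part satisfies the Jacobi identity. By the commutator formula for $L_0$, it also satisfies the derivative property after multiplication by a power of $z$. It therefore vanishes unless $X'$ occurs in $\mathcal W_{\lambda',0}\times X$. Part 1 now follows from (2.3).

Let $\pi$ be the projection onto $F(M)\otimes\mathcal W_{0,\mu}$, and let $c^0$ denote the component of $c\in\mathsf B$ in $\mathsf V\otimes\mathsf W$. The labels in $\Sigma_{\mu,\varepsilon}$ are distinct, so (2.3) also gives
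$$\pi Y(c,z)m=Y(c^0,z)m,\qquad m\in F(M)\otimes\mathcal W_{0,\mu}.\tag{3.1}$$
In a single sector, weak associativity implies that $M'$ is spanned by single modes acting on $S\otimes\mathcal W_{0,\mu}$ [LL, Prop. 4.5.6]. So (3.1) proves part 2 in this case.

It remains to show that $S$ is the sum of its projections to the two sectors. If it is not, these projections have isomorphic non-zero quotients. The single-sector case then gives a Neveu–Schwarz module $M_1$ and a Ramond module $M_2$ with $F(M_1)\simeq F(M_2)\neq0$.

Take $m\ne0$ in their common component $F(M_j)\otimes\mathcal W_{0,\mu}$, and odd $a,b\in\mathfrak g$ with $(a|b)\ne0$. Compute
$$f_j(z_1,z_2)=(z_1-z_2)^2\,\pi\,a(z_1)b(z_2)m$$
in $M_j$. By locality, the exponents of both variables are bounded below. By associativity and (3.1), the series
$$f_j(z_2+z_0,z_2)=z_0^2\,\pi\,Y(Y(a,z_0)b,z_2)m\tag{3.2}$$
does not depend on $j$.

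Put $s=z_1/z_2$. The parts of $f_1$ and $f_2$ of total degree $d$ are $z_2^d\phi_1(s)$ and $z_2^ds^{1/2}\phi_2(s)$, where the $\phi_j$ are Laurent polynomials. They have the same Taylor series at $s=1$, so both vanish. Setting $z_0=0$ in (3.2) gives $k(a|b)m=0$, a contradiction. ∎

Let $\mathscr R_{\mu,\varepsilon}$ consist of the objects of $\mathscr R(\mathsf B)$ whose labels lie in $\Sigma_{\mu,\varepsilon}$. Lemma 5(1) proves Theorem 1(1).

### 3.2 Highest-weight modules

We next transport Theorem 3 to the other admissible weights. The tool is the Enright functor, which was applied to $\mathfrak{osp}(1|2n)$ in [GS].

**Proposition 6.** *For each $y\in\widetilde W^+$, there is an irreducible $\mathsf B$-module*
$$\mathcal H_{y,\mu,\varepsilon}\simeq\bigoplus_{\lambda\in I}L(y\cdot\lambda)\otimes\mathcal W_{\lambda,\mu},\tag{3.3}$$
*whose $\lambda$-th summand has parity $\varepsilon+|\lambda|$. Conversely, suppose that $M$ lies in one sector and is generated by an irreducible $\mathsf V\otimes\mathsf W$-submodule $L(\nu)\otimes X$ of definite parity. Then $M$ is isomorphic to some $\mathcal H_{y,\mu',\varepsilon'}$.*

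*Proof.* For $y=1$, take $\Pi^\varepsilon\mathcal A_\mu$.

Consider the converse for $\nu\in I$. The ground states of $L(\nu)\otimes X$ form a finite-dimensional $\mathfrak s[t]$-module annihilated by almost all odd modes of non-negative index. So $M$ is ordinary, by PBW. By Theorem 3, it is a sum of modules $\Pi^{\varepsilon'}\mathcal A_{\mu'}$ with $X\simeq\mathcal W_{\nu,\mu'}$ and $\varepsilon'$ fixed.

This determines $\mu'$ unless $\tau\nu=\nu$. In that case, (2.1) shows that $v$ is odd and that the two candidates lie in different sectors. Thus $M$ is isotypic. As $L(\nu)\otimes X$ occurs once in $\mathcal A_{\mu'}$ and one copy generates $M$, the module $M$ is irreducible.

Now let $\alpha$ be a simple root of $\hat{\mathfrak s}$, with $\mathfrak{sl}_2$-triple $(e,\alpha^\vee,f)$, and let $c\notin\mathbb Z$. Consider modules over $\mathsf V$, $\mathsf V\otimes\mathsf W$ or $\mathsf B$ on which $e$ is locally nilpotent and $\alpha^\vee$ is diagonalisable with eigenvalues in $c+\mathbb Z$. Over $\mathfrak{sl}_2$, these are direct sums of irreducible Verma modules.

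Let $C_\alpha M$ be the submodule of $f^cM[f^{-1}]$ on which $e$ is locally nilpotent. A Verma summand with highest-weight vector $m$ of weight $a$ contributes the Verma module generated by $f^{a+1}m$. It follows that $C_\alpha$ is an equivalence, whose inverse is the same construction for $-c$. It commutes with restriction to $\mathsf V\otimes\mathsf W$. It sends $L(\nu)$ to $L(s_\alpha\cdot\nu)$, since $f^{a+1}m$ is singular when $m$ is the highest-weight vector of $L(\nu)$.

Write $y=\omega s_r\cdots s_1$ in reduced form, with $\omega$ of length zero. No inversion of $y$ is an integral root. Hence the root of $s_j$ is non-integral for $s_{j-1}\cdots s_1\cdot\lambda$, for every $\lambda\in I$. The element $\omega$ is realised by a spectral flow and a twist by an element of $G$. Applying the corresponding equivalences to $\Pi^\varepsilon\mathcal A_\mu$ gives (3.3).

For the converse, write $\nu=y\cdot\lambda$. The weights of $M$ lie in $\nu+\mathbb Z^n$, and the positive real root vectors of $\hat{\mathfrak s}$ act locally nilpotently on $M$. We may therefore apply the inverse equivalences one at a time. Each preserves the hypothesis on $M$, so we are reduced to the case $\nu\in I$. ∎

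### 3.3 General modules

Let $\Gamma^-\subset G[t^{-1}]$ be the group of loops whose value at $t=\infty$ lies in the negative unipotent subgroup. Let $\overline{L(\nu)}$ be the direct *product* of the $(\mathfrak h,L_0)$-weight spaces of $L(\nu)$. Both $\hat{\mathfrak s}$ and $\Gamma^-$ act on it. The following is proved in Appendix A.

**Theorem 7.** *For each $N\in\mathscr R(\mathsf V)$, there is $g\in G[t^{\pm1}]$ with the following properties.*

1. *Every composition factor of $N^g$ has the form $L_\xi(T)^b$, with $\xi$ standard and $b\in\Gamma^-$.*
2. *$N^g$ embeds in a finite direct sum of modules $\overline{L(\nu)}$ with $\nu\in\mathrm{Adm}$. If $N\in\mathscr R_0(\mathsf V)$, then the $\nu$ may be taken in $\widetilde W^+\cdot0$.*

**Proposition 8.** *Every $N\in\mathscr R_0(\mathsf V)$ is isomorphic to $F(M)$, for a $\mathsf B$-module $M$ generated by $F(M)\otimes\mathcal W_{0,\mu}$.*

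*Proof.* Let $\mathcal H=\mathcal H_{y,\mu,\varepsilon}$. Let $\overline{\mathcal H}$ be the product of its weight spaces and let $\overline{\mathcal H}{}^{\rm sm}$ be the subspace of $\hat{\mathfrak g}$-smooth vectors.

On vectors annihilated by $t^j\mathfrak g[t]$, a mode of a normally ordered product acts as an element of $U(\hat{\mathfrak g})$ that depends only on $j$. Such modes therefore act on $\overline{\mathcal H}{}^{\rm sm}$ componentwise, so $\overline{\mathcal H}{}^{\rm sm}$ is a $\mathsf B$-module. The group $\Gamma^-$ acts on $\overline{\mathcal H}$, extending its action on $\overline{L(y\cdot0)}\otimes x$. It preserves smoothness, because a polynomial loop shifts mode indices by a bounded amount.

We claim the following. If $N'$ has finite length and composition factors as in Theorem 7(1), then every homomorphism $\varphi\colon N'\to\overline{L(y\cdot0)}$ satisfies
$$\varphi(N')\otimes x\subset\overline{\mathcal H}{}^{\rm sm}.\tag{3.4}$$
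The content of this claim is smoothness for the odd currents.

We argue by induction on the length. Let $N''\subset N'$ be a maximal submodule. After twisting $N'$ by an element of $\Gamma^-$ and adjusting $\varphi$ accordingly, we may assume that $N'/N''=L_\xi(T)$ with $\xi$ standard.

Lift a non-zero vector of $T$ to $m\in N'$, and let $\Delta$ be the $D_\xi$-eigenvalue of $T$. Then $(D_\xi-\Delta)m\in N''$, so $\big((D_\xi-\Delta)\varphi(m)\big)\otimes x$ is smooth. Since $D_\xi$ acts diagonally on $\varphi(m)$, a single subalgebra $t^j\mathfrak g[t]$ annihilates every component of $\varphi(m)\otimes x$ coming from an eigenvalue other than $\Delta$.

The remaining components lie in one $D_\xi$-eigenspace of $\mathcal H$. As $\xi$ is standard, $D_\xi$ is bounded below on $\mathcal H$, so all modes of large $\xi$-degree annihilate that eigenspace. Thus $\varphi(m)\otimes x$ is smooth. Since $m$ and $N''$ generate $N'$, this proves (3.4).

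By Theorem 7 and (3.4), $N^g$ embeds in $F$ of a finite sum of modules $\overline{\mathcal H}{}^{\rm sm}$. Lemma 5(2) gives $M'$ with $F(M')\simeq N^g$. Take $M=(M')^{g^{-1}}$. ∎

## 4 Completeness of the spectrum

### 4.1 Branching rules for the irreducibles

We must exclude irreducibles annihilated by $F$ and identify the type of $F(M)$. Both follow by pairing $M$ with one of the modules (3.3).

**Proposition 9.** *Let $M$ be an irreducible $\xi$-positive $\mathsf B$-module with labels in $\Sigma_{\mu,\varepsilon}$, where $\xi$ is standard. Then, for every $\lambda\in I$,*
$$N_\lambda:=\operatorname{Hom}_{\mathsf W}(\mathcal W_{\lambda,\mu},M_{\varepsilon+|\lambda|})\simeq L_\xi(T_\lambda),$$
*where $T_\lambda$ is irreducible and has the infinitesimal character of a weight in $\widetilde W\cdot\lambda$.*

*Proof.* Choose $\lambda$ with $N_\lambda\ne0$ and put $X=\mathcal W_{\lambda,\mu}$. Let $S\subsetneq N_\lambda$ be a submodule. Tensoring with the highest-weight vector of $X$ embeds each $D_\xi$-eigenspace of $N_\lambda$ in one of $M$. So an eigenspace $T$ of $N_\lambda/S$ with eigenvalue of least real part is a non-zero finitely generated $\mathfrak l_\xi$-module.

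By Theorem 4(1), we may twist by an element of $B_\xi$ so that $T\neq\mathfrak m_\xi T$. This changes neither labels nor infinitesimal characters. Functionals on $T/\mathfrak m_\xi T$, extended by zero, are $\hat{\mathfrak n}^+$-invariant vectors of $(N_\lambda/S)^\vee$. By Theorem 2, one of them, $\eta$, generates a copy of some $L(\nu)$.

Tensor $\eta$ with the highest-weight functional on $X$ and extend by zero to $M$. The result is supported on one $D_\xi$-eigenspace, so it is smooth. Hence $M^\vee$ contains a copy of $L(\nu)\otimes X$ that annihilates $S\otimes X$. By Proposition 6, this copy generates a module $\mathcal H$ of the form (3.3), whose set of labels must be $\Sigma_{\mu,\varepsilon}$.

Both $\mathcal H$ and $M$ are irreducible, so their pairing is non-degenerate. Irreducible $\mathsf W$-modules are self-dual, so only components with equal labels pair non-trivially. This has three consequences.

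- Every label of $\Sigma_{\mu,\varepsilon}$ occurs in $M$, so the argument applies to every $\lambda\in I$.
- The component of $\mathcal H$ paired with $N_\lambda\otimes X$ is exactly $L(\nu)\otimes X$. It annihilates $S\otimes X$, so $S=0$ and $N_\lambda$ is irreducible.
- By (3.3), $\nu\in\widetilde W\cdot\lambda=\widetilde W\cdot\tau\lambda$. Since $\nu$ is a weight of $T/\mathfrak m_\xi T$, it determines the infinitesimal character of $T$. ∎

Twisting by the affine Weyl group gives Theorem 1(3) for arbitrary $\xi$.

### 4.2 Proof of the equivalence

By Proposition 9, the exact functor $F$ sends irreducibles of $\mathscr R_{\mu,\varepsilon}$ to irreducibles of type $0$. It therefore takes values in $\mathscr R_0(\mathsf V)$, preserves lengths and is faithful.

To see that it is full, let $\psi\colon F(M_1)\to F(M_2)$ be a homomorphism. By Lemma 5(2), its graph is $F(M')$ for a submodule $M'\subset M_1\oplus M_2$. The projection $M'\to M_1$ becomes an isomorphism under $F$, so it is an isomorphism. Thus $M'$ is the graph of a homomorphism lifting $\psi$.

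Finally, let $N\in\mathscr R_0(\mathsf V)$ and take $M$ from Proposition 8. We must show that $M\in\mathscr R(\mathsf B)$. By Lemma 5(2), a composition series of $N$ generates a filtration of $M$. Each subquotient $Q$ has $F(Q)\simeq L_\xi(T)$ irreducible and is generated by $m\otimes x$, for any non-zero $m\in T$.

This vector is annihilated by all even modes of positive $\xi$-degree and by all but finitely many of the odd ones. By PBW, $Q$ is $\xi$-positive. Every proper submodule of $Q$ is annihilated by $F$. A non-zero one would contain a cyclic $\xi$-positive submodule, and an irreducible quotient of this would contradict Proposition 9. So $Q$ is irreducible, and the proof of Theorem 1 is complete. ∎

The argument also shows that an irreducible $M\in\mathscr R_{\mu,\varepsilon}$ is $\xi$-positive, for a given $\xi$, exactly when $F(M)$ is.

## 5 Characters and projectives

### 5.1 Classification and characters

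By Zhu's theory, whether $L_\xi(T)$ is a $\mathsf V$-module depends only on the annihilator of $T$. By Duflo's theorem [D], this is also the annihilator of an irreducible highest-weight module. This is the argument of [AFR]. Combining it with Theorems 1 and 2 and (2.2) gives the classification.

**Corollary 10.** *Let $\xi$ be standard. The irreducible $\xi$-positive modules in $\mathscr R_{\mu,\varepsilon}$ are the $F^{-1}(L_\xi(T))$, where $T$ is an irreducible $\mathfrak l_\xi$-module whose annihilator is that of an irreducible highest-weight module with highest weight in $\widetilde W^+\cdot0$. Non-isomorphic $T$ give non-isomorphic modules.*

For $n=1$ and $\xi=0$, there are $p-1$ summands, each with $v-1$ one-parameter families of relaxed modules. The total $(p-1)(v-1)$ agrees with [CKLR, W] when both sectors and both parities are counted.

Call an object of $\mathscr R(\mathsf B)$ or $\mathscr R(\mathsf V)$ a *weight module* if $\mathfrak h$ acts semisimply and the joint generalised eigenspaces of $\mathfrak h$ and $L_0$ are finite-dimensional.

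Each $M\in\mathscr R_{\mu,\varepsilon}$ is generated by $F(M)\otimes x$. So $\mathfrak h$, or $L_0$, acts semisimply on $M$ exactly when it does on $F(M)$. If $F(M)=L_\xi(T)$, then PBW shows that every $D_\xi$-eigenspace of $M$ is a quotient of $E\otimes T$, with $E$ a finite-dimensional $\mathfrak l_\xi$-module. Hence Theorem 1 restricts to an equivalence between the categories of weight modules.

**Corollary 11.** *Up to an affine Weyl group twist, every irreducible weight module in $\mathscr R_{\mu,\varepsilon}$ is $M=\Phi\mathcal H_{y,\mu,\varepsilon}$. Here $y\in\widetilde W^+$ and $\Phi$ is a composite of twisted localisations at commuting real root vectors. Its character is*
$$\operatorname{ch}[M]=\sum_{\lambda\in I}\operatorname{ch}[\Phi L(y\cdot\lambda)]\,\operatorname{ch}[\mathcal W_{\lambda,\mu}],\tag{5.1}$$
*and its supercharacter is obtained by inserting $(-1)^{\varepsilon+|\lambda|}$.*

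*Proof.* Write $F(M)=L_\xi(T)$. By Fernando's theorem [Fe], $T$ is the irreducible quotient of a module parabolically induced from a cuspidal one. After perturbing $\xi$ and twisting, we may therefore assume that $T$ is cuspidal and $\xi$ is standard.

By [Ma], $T\simeq\Phi T'$, where $T'$ is an irreducible highest-weight $\mathfrak l_\xi$-module and $\Phi$ localises at commuting root vectors that act injectively on $T'$. The annihilators of $T$ and $T'$ agree. By Theorem 2, Proposition 9 and (2.2), the highest weight of $T'$ is $y\cdot0$ for some $y\in\widetilde W^+$.

The functor $\Phi$ is exact and commutes with tensoring by finite-dimensional $\mathfrak l_\xi$-modules. Hence $\Phi L(y\cdot0)$ is generated by its lowest eigenspace $T$ and has no other $\mathfrak u^+_\xi$-invariants. It is therefore $L_\xi(T)$.

The module $\Phi\mathcal H_{y,\mu,\varepsilon}$ has $D_\xi$ diagonalisable and bounded below. By Proposition 9, $F$ annihilates none of its non-zero subquotients. It is therefore irreducible, and Theorem 1 identifies it with $M$. Applying $\Phi$ to (3.3) gives (5.1). ∎

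Formula (5.1) is explicit. Suppose that $\Phi$ involves the affine roots $\gamma_i$, with exponents $c_i$. The corresponding root vectors act injectively on the irreducible module $\mathcal H_{y,\mu,\varepsilon}$, so
$$\dim\big(\Phi L(y\cdot\lambda)\big)_{\beta+\sum_ic_i\gamma_i}=\lim_{j\to\infty}\dim L(y\cdot\lambda)_{\beta+j\sum_i\gamma_i}.$$
The multiplicities on the right are given by the Kac–Wakimoto formula [KW].

### 5.2 Projective modules

In every rank, $F$ identifies extension groups, Loewy diagrams and projective covers in the two categories of weight modules. For $n=1$ and $v>1$, the $\mathfrak{sl}_2$ side is known [ACK].

We use the notation of [CKLR], with $\sigma$ denoting spectral flow. The spectral flows of the irreducible modules $\mathcal E_{\lambda;r,s}$ are projective. For $1\le s\le v-1$, the projective cover of $\mathcal D^+_{r,s}$ has head and socle $\mathcal D^+_{r,s}$ and middle layer
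$$\sigma^{-1}(\mathcal D^+_{r,s-1})\oplus\sigma(\mathcal D^+_{r,s+1}),$$
where $\mathcal D^+_{r,0}=\mathcal L_{r,0}$ and $\mathcal D^+_{r,v}=\sigma(\mathcal D^+_{u-r,1})$. For $r\in\{1,u-1\}$, these covers lie in $\mathscr R_0(\mathsf V)$.

Put $\mathcal B^+_{2\mu+1,s}=F_{\mu,0}^{-1}(\mathcal D^+_{1,s})$, in agreement with [CKLR]. Theorem 1 then gives the following.

**Corollary 12.** *For $n=1$ and $v>1$, the category of weight modules in $\mathscr R(\mathsf B)$ has enough projectives. Each irreducible is either projective or, up to spectral flow and parity, some $\mathcal B^+_{r,s}$ with $1\le r\le p-1$ and $1\le s\le v-1$. The projective cover of $\mathcal B^+_{r,s}$ has Loewy layers*
$$\mathcal B^+_{r,s}\quad\Big|\quad\sigma^{-1}(\mathcal B^+_{r,s-1})\oplus\sigma(\mathcal B^+_{r,s+1})\quad\Big|\quad\mathcal B^+_{r,s}.$$

These are the diagrams conjectured in [CKLR, Sec. 5.2]. In rank one they can also be approached by induction, using the tensor structure of [C1].

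## Appendix A. An embedding theorem for the $\mathfrak{sp}_{2n}$ minimal models

We prove Theorem 7, using only Section 2. Write $H_i(N)=H_i(\hat{\mathfrak n}^-,N)$.

For a $\mathsf V$-module $N$, the space $H_0(N)^*$ consists of the $\hat{\mathfrak n}^+$-invariants of $N^\vee$. By Theorem 2, $\mathfrak h$ acts semisimply on $H_0(N)$, with weights in $\mathrm{Adm}$. Moreover, a non-zero $\eta\in H_0(N)^*$ of weight $\nu$ generates a copy of $L(\nu)$. Transposing this inclusion gives a homomorphism
$$\varphi_\eta\colon N\to L(\nu)^*\simeq\overline{L(\nu)},\tag{A.1}$$
through which $\eta$ factors. We need to produce enough of these functionals.

Call $N$ *transverse* if $H_0(N)\ne0$ and $\mathfrak h$ acts locally finitely on $H_1(N)$ with no generalised weight in $\mathrm{Adm}$. The group $\Gamma^-$ preserves $\hat{\mathfrak n}^-$ and fixes $\mathfrak h$ modulo $\hat{\mathfrak n}^-$. Twisting by $\Gamma^-$ therefore does not change the $\mathfrak h$-modules $H_i(N)$.

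**Lemma 13.** *Let $N=L_\xi(T)$ be an irreducible $\mathsf V$-module, with $\xi$ standard. Then $N^l$ is transverse for all $l$ in a countable intersection of dense open subsets of $B_\xi$.*

*Proof.* Let $\widetilde N$ be the $\hat{\mathfrak s}$-module induced from the $(\mathfrak l_\xi\oplus\mathfrak u_\xi^+)$-module $T$, and let $K$ be the kernel of $\widetilde N\to N$. Grade these modules by $D_\xi$, placing $T$ in degree $0$, so that $K_0=0$. Each $\widetilde N_d$ is the tensor product of $T$ with a finite-dimensional module. It is therefore finitely generated, and the centre of $U(\mathfrak l_\xi)$ acts locally finitely on it [Ko]. The same holds for $K_d$ and $N_d$.

Apply Theorem 4 to all the $N_d$ and twist by a common generic $l$. We may then assume that $H_0(\mathfrak m_\xi,T)\ne0$ and that no $H_1(\mathfrak m_\xi,N_d)$ has a generalised weight in $\mathrm{Adm}$. The first condition gives $H_0(N)=H_0(\mathfrak m_\xi,T)\neq0$.

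By Shapiro's lemma, $H_1(\widetilde N)=H_1(\mathfrak m_\xi,T)$, so there is an exact sequence
$$H_1(\mathfrak m_\xi,T)\to H_1(N)\to H_0(K).$$
The space $H_0(K)$ is a quotient of $\bigoplus_dH_0(\mathfrak m_\xi,K_d)$, so all three terms are locally $\mathfrak h$-finite. It suffices to show that $H_0(K)$ has no generalised weight $\nu\in\mathrm{Adm}$.

Suppose otherwise. Then there is a non-zero $\hat{\mathfrak n}^+$-invariant $\eta\in K^*$, of generalised weight $\nu$, supported on some $K_d$ with $d>0$. By our choice of $l$, the map $H_0(\mathfrak m_\xi,K_d)\to H_0(\mathfrak m_\xi,\widetilde N_d)$ is injective in generalised weight $\nu$. So $\eta$ extends to a functional $\tilde\eta$ of generalised weight $\nu$ that is supported on $\widetilde N_d$ and vanishes on $\mathfrak m_\xi\widetilde N_d$.

The positive root vectors of $\mathfrak l_\xi$ annihilate $\tilde\eta$, as do all elements of $U(\mathfrak u^+_\xi)$ of degree greater than $d$. Hence $U(\hat{\mathfrak n}^+)U(\mathfrak h)\tilde\eta$ is finite-dimensional. The module $Z=U(\hat{\mathfrak s})\tilde\eta$ therefore has a finite filtration by highest-weight modules.

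Let $Z'$ be the kernel of the restriction map $Z\to K^*$, and let $\hat\nu$ be the generalised affine weight of $\eta$, including its degree. The obstruction to lifting $\eta$ to an $\hat{\mathfrak n}^+$-invariant vector of $Z$ of generalised weight $\hat\nu$ lies in $H^1(\hat{\mathfrak n}^+,Z')_{\hat\nu}$.

For an irreducible highest-weight module $L$, the space $H^1(\hat{\mathfrak n}^+,L)_{\hat\nu}$ classifies extensions in category $\mathscr O$ with submodule $L$ and quotient the Verma module of weight $\hat\nu$. A non-split extension requires the highest weight of $L$ to exceed $\hat\nu$ and to lie in the same block. This is impossible, because a regular dominant weight of non-critical level is maximal in its block [KK, DGK].

Now $Z'$ has a finite filtration whose factors are either irreducible or have no weight $\ge\hat\nu$. The latter factors have no cochains of weight $\hat\nu$. So $H^1(\hat{\mathfrak n}^+,Z')_{\hat\nu}=0$ and $\eta$ lifts.

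The lift is a non-zero functional supported on $\widetilde N_d$ that vanishes on $\hat{\mathfrak n}^-\widetilde N$. But $\widetilde N_d\subset\mathfrak u^-_\xi\widetilde N$ for $d>0$, a contradiction. ∎

*Proof of Theorem 7.* Let $N_1,\dots,N_r$ be the composition factors of $N$. Choose affine Weyl group representatives $w_i$ with $N_i^{w_i}\simeq L_{\xi_i}(T_i)$ and $\xi_i$ standard. If $N\in\mathscr R_0(\mathsf V)$, choose them as in the definition of type $0$.

We first find a single twist that makes every $N_i$ transverse. Let $\Gamma^+\subset G[[t]]$ be the standard Iwahori subgroup. Multiplication identifies $\Gamma^+\times\Gamma^-$ with an open subset $\Omega\subset G((t))$, the big cell of the Birkhoff decomposition [Fa]. For each $i$, we have $\Gamma^+=U_i\rtimes B_{\xi_i}$, where $U_i$ is the pro-unipotent group of $\mathfrak u^+_{\xi_i}$.

Choose a finite sequence of real root subgroups such that the product map $g\colon\mathbb C^q\to G[t^{\pm1}]$ has every $w_iB_{\xi_i}$ in its image. On the non-empty open set $O_i\subset\mathbb C^q$ where $w_i^{-1}g\in\Omega$, factorise
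$$w_i^{-1}g=a_il_ib_i,\qquad a_i\in U_i,\quad l_i\in B_{\xi_i},\quad b_i\in\Gamma^-.$$
The morphism $l_i\colon O_i\to B_{\xi_i}$ is surjective. The conditions of Lemma 13 therefore pull back to countably many non-empty open subsets of $\mathbb C^q$. As $\mathbb C$ is uncountable, these have a common point. Let $g$ be the corresponding loop.

The algebra $\mathfrak u^+_{\xi_i}$ acts locally nilpotently on $L_{\xi_i}(T_i)$, so its action integrates to $U_i$. Twisting by $a_i$ thus preserves the isomorphism class, and
$$N_i^g\simeq L_{\xi_i}(T_i^{l_i})^{b_i}.$$
This proves part 1 and shows that every $N_i^g$ is transverse.

Let $S\subset N^g$ be an irreducible submodule. By the long exact sequence, $H_1(N^g/S)$ is locally $\mathfrak h$-finite with no generalised weight in $\mathrm{Adm}$. All weights of $H_0(S)$ lie in $\mathrm{Adm}$. The connecting map $H_1(N^g/S)\to H_0(S)$ therefore vanishes, and $H_0(S)\neq0$ injects into $H_0(N^g)$.

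Hence one of the maps (A.1) for $N^g$ is non-zero on $S$, with $\nu$ a weight of $H_0(S)$. The common kernel of all these maps contains no irreducible submodule, so it is zero. Since $N$ has finite length, finitely many of them already give an embedding.

Finally, $S\simeq N_i^g$ for some $i$, so $H_0(S)\simeq H_0(\mathfrak m_{\xi_i},T_i^{l_i})$. Each weight of this space determines the infinitesimal character of $T_i$. If $N_i$ has type $0$, these weights therefore lie in $\mathrm{Adm}\cap\widetilde W\cdot0$, which is $\widetilde W^+\cdot0$ by (2.2). ∎
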